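# Stability of the sharp σₖ–σₗ curvature inequalities without a sign condition on σₖ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peteranderl proved quantitative stability of the sharp inequality between total $\sigma_k$-curvature and volume, $2\le k<n/2$, for $k$-admissible metrics on locally conformally flat manifolds. We prove an estimate of the same form for all metrics with $\sigma_1,\dots,\sigma_{k-1}\ge0$, and with the volume replaced by any total $\sigma_l$-curvature, $l<k$. For the $\sigma_2$–volume inequality we also remove conformal flatness. Finally, we show that the optimal $W^{1,2}$-exponent on a critical cylinder is $4$, so the Łojasiewicz loss in these theorems does occur.

## 1. Introduction

Let $(M^n,g_0)$ be closed and connected, and let $2\le k<n/2$. For a metric $h$ with Schouten tensor $S_h$, put
$$\sigma_j(h)=\sigma_j(h^{-1}S_h),\qquad E_j(h)=\int_M\sigma_j(h)\,dv_h,\qquad a_j=n-2j .$$
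Let $\mathcal C_j$ be the set of smooth $h\in[g_0]$ with $\sigma_1(h),\dots,\sigma_j(h)>0$. Define $\overline{\mathcal C}_j$ by the weak inequalities. **We always assume $g_0\in\mathcal C_k$.** For $0\le l<k$ set
$$F_{k,l}=\frac{E_k}{E_l^{\,a_k/a_l}},\qquad Y_{k,l}=\inf_{\mathcal C_k}F_{k,l},\qquad \mathcal M=\{g\in\mathcal C_k: E_l(g)=1,\ E_k(g)=Y_{k,l}\}.$$
For $g\in\mathcal M$ write $h=u_g^{4k/(n-2k)}g$, and define
$$\operatorname{dist}_\gamma(h)=\inf_{g\in\mathcal M,\ \lambda>0}\Big(\|\lambda u_g-1\|_{W^{1,2}(g)}^{2+\gamma}+\|\lambda u_g-1\|_{W^{1,2k}(g)}^{\max\{2k,2+\gamma\}}\Big).$$
Since $\mathcal M$ is invariant under conformal diffeomorphisms, for $l=0$ this is the distance used in [P]. As there, $\mathcal M$ is *non-degenerate* if $\mathbb R_+\mathcal M$ is locally a finite-dimensional smooth manifold whose tangent spaces are the kernels of the Hessian of $F_{k,l}$.

### Previous results

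Guan and Wang [GW] proved the sharp inequalities $F_{k,l}\ge Y_{k,l}>0$ on $\mathcal C_k$ for locally conformally flat (LCF) manifolds. Ge, Wang and Wei [GWW] recently extended such inequalities to $\mathcal C_{k-1}$, without a remainder term; see also [GWW2].

The best stability results I know for $2\le k<n/2$ are the following.

* Frank and Peteranderl [FP] proved $F_{2,0}-Y_{2,0}\ge c\operatorname{dist}_0$ on $\mathcal C_1$ for the round sphere. They asked for an analogue on general closed manifolds.
* Wu [Wu] obtained stability for $k=2$ and Einstein metrics, as reported in [P].
* Peteranderl [P, Theorem 1] proved $F_{k,0}-Y_{k,0}\ge c\operatorname{dist}_\gamma$ on $\mathcal C_k$ for LCF manifolds, with $\gamma=0$ in the non-degenerate case.

Three of the problems left open in [P] are to pass from $\mathcal C_k$ to $\mathcal C_{k-1}$, to treat $l\ge1$, and to find a conformal class where $\gamma>0$ is necessary. We solve these three problems and answer the question of [FP].

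### New results

**Theorem 1.** *Assume that either*

*(a) $M$ is LCF and $0\le l<k$, or*

*(b) $M$ is arbitrary, $k=2$ and $l=0$.*

*Then there are $c>0$ and $\gamma\ge0$, depending only on $M,[g_0],k,l$, such that*
$$F_{k,l}(h)-Y_{k,l}\ \ge\ c\operatorname{dist}_\gamma(h)\qquad\text{for all }h\in\overline{\mathcal C}_{k-1}.\tag{1.1}$$
*If $\mathcal M$ is non-degenerate, and in particular on the round sphere, one can take $\gamma=0$.*

**Theorem 2.** *Let $M=\mathbb S^1(T)\times\mathbb S^{n-1}(1)$, $l=0$ and $T_*=(n-2k)^{-1/2}$. If $T\le T_*$, the only metrics in $\mathcal C_k$ with constant $\sigma_k$ are the multiples of the product metric. If $T<T_*$, then (1.1) holds with $\gamma=0$. If $T=T_*$, then (1.1) holds with $\gamma=2$ and fails for every $\gamma<2$, even on $\mathcal C_k$.*

On the sphere, the inequalities of [GW] give $F_{k,l}/Y_{k,l}\le F_{k,0}/Y_{k,0}$ on $\mathcal C_k$. So for $l\geq1$ Theorem 1 controls the same distance by a smaller deficit, and the examples of [P, §5] show that the exponents $2$ and $2k$ are optimal for every $l$. For $k=2$ the hypothesis $\sigma_1\ge0$ cannot be dropped [GWW]. The constants are not explicit, and I do not treat $(k,l)=(2,1)$ on non-LCF manifolds.

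### Method

The proof in [P] rests on the convexity of $E_k$ along affine paths. This is unavailable on $\mathcal C_{k-1}$. For $l\ge1$ it is also insufficient, because the denominator contains derivatives. We use two other tools:

* a replacement of $h$ by a slightly larger metric on which $\sigma_k/\sigma_l$ is bounded below (Lemma 3.2);
* a localized form of the Guan–Wang inequalities (Lemma 3.3).

Several ideas come from earlier work. The penalization in Lemma 3.2 is modelled on Berman's construction of envelopes [Be], with an operator of the type used in [GZ, GWW]. The integration by parts in §4 follows González [Go]. The use of the Łojasiewicz inequality follows [ENS, P], and the continuity argument in §7 follows [DEFFL, P]. The analogue for $k=1$ of the quartic stability in Theorem 2 is due to Frank [Fr].

From now on (a) or (b) holds, and
$$F=F_{k,l},\qquad Y=Y_{k,l},\qquad\theta=a_k/a_l\in(0,1),\qquad\beta=a_k/(2k).$$

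## 2. Preliminaries

### Algebra

Let $\Gamma_j$ be the convex cone of symmetric matrices with $\sigma_1,\dots,\sigma_j>0$. Let $T_j=\partial\sigma_{j+1}/\partial A$ and $T_{-1}=0$. Then
$$T_{j+1}=\sigma_{j+1}I-AT_j,\qquad \operatorname{tr}T_j=(n-j)\sigma_j,\qquad \langle T_j,A\rangle=(j+1)\sigma_{j+1}.$$
We use the Maclaurin inequalities and the following standard facts.

**(A1)** For $0\le i<j$, the function $(\sigma_j/\sigma_i)^{1/(j-i)}$ is concave and 1-homogeneous on $\Gamma_j$, with positive definite derivative. In particular it does not decrease when an element of $\overline\Gamma_j$ is added.

**(A2)** If $A\in\Gamma_j$ and $|e|=1$, the compression $A|e$ of $A$ to $e^\perp$ lies in $\Gamma_{j-1}$, and $T_i(A)(e,e)=\sigma_i(A|e)$.

**(A3)** If $A\in\overline\Gamma_{j+1}$, all $j\times j$ minors of $A$ are $O(\sigma_j(A))$. This follows by induction from the following bound for the eigenvalues:
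$$|\lambda_i|\sigma_{j-1}(\lambda|i)=|\sigma_j(\lambda)-\sigma_j(\lambda|i)|\le n\sigma_j(\lambda).$$

**(A4)** The function $\sigma_k/\sigma_{k-1}$ is concave and nondecreasing on all of $\Gamma_{k-1}$ ([HS, Theorem 2.5], [GZ]).

### Conformal calculus

Fix a base metric $g\in\mathcal C_k$. Write $g_w=e^{-2w}g$ and $E_j(w)=E_j(g_w)$. Then
$$A_w:=g^{-1}S_{g_w}=A_0+\nabla^2w-P(\nabla w),\qquad P(\xi)=\tfrac12|\xi|^2I-\xi\otimes\xi ,$$
and $\sigma_j(g_w)\,dv_{g_w}=e^{-a_jw}\sigma_j(A_w)\,dv_g$. Since $2k<n$, we have $P(\xi)\in\overline\Gamma_k$.

Write $A\succeq A'$ if $A-A'\in\overline\Gamma_k$. Let $\chi$ be smooth and convex with $0\le\chi'\le1$. For $\phi=w-v$ and $z=v+\chi(\phi)$,
$$A_z=\chi'A_w+(1-\chi')A_v+\chi'(1-\chi')P(\nabla\phi)+\chi''\nabla\phi\otimes\nabla\phi\ \succeq\ \chi'A_w+(1-\chi')A_v .\tag{2.1}$$
In particular $\{w:g_w\in\overline{\mathcal C}_j\}$ is convex for $j\le k$.

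On an LCF manifold $S_h$ is a Codazzi tensor. In both cases (a) and (b), $T_j(h^{-1}S_h)$ is divergence free for $j\le k-1$ [V]. Hence, for $j\le k$,
$$\frac d{dt}E_j(w_t)=-a_j\int\dot w_t\,e^{-a_jw_t}\sigma_j(A_{w_t})\,dv_g .\tag{2.2}$$
Integrating along a segment gives
$$h\le h',\quad h,h'\in\overline{\mathcal C}_j\quad\Longrightarrow\quad 0<E_j(h)\le E_j(h').\tag{2.3}$$

Define the normalized Taylor remainders
$$B_j(w)=\frac{E_j(w)-E_j(0)}{a_j}+\int w\,\sigma_j(g)\,dv_g .$$
Differentiating (2.2) once more gives $B_j=X_j+a_jZ_j$, where
$$\begin{aligned}X_j&=\int_0^1(1-t)\int e^{-a_jtw}\,T_{j-1}(A_{tw})(\nabla w,\nabla w)\,dv_g\,dt,\\ Z_j&=\int_0^1(1-t)\int e^{-a_jtw}\,w^2\sigma_j(A_{tw})\,dv_g\,dt .\end{aligned}\tag{2.4}$$
If $g_w\in\overline{\mathcal C}_j$, both integrands are nonnegative, so $0\le B_j(tw)\le B_j(w)$ for $t\in[0,1]$.

### Input from the existence theory

For $h$ with $E_l(h)=1$, put
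$$d(h)=\inf\{\|w\|_{L^1(g)}:g\in\mathcal M,\ h=e^{-2w}g\}.$$
Extend $d$ to all $h\in\overline{\mathcal C}_{k-1}$ by scale invariance. By (ii) below, volumes are bounded on $\mathcal M$, so $d$ is continuous along $C^2$-continuous paths.

**Proposition 2.1.**

*(i) $Y_{k,i}>0$ for all $0\le i<k$.*

*(ii) $\mathcal M$ is nonempty, and is compact in $C^\infty$ modulo conformal diffeomorphisms.*

*(iii) Let $r>0$. For all sufficiently small $\delta>0$, every point of $\mathcal C_k\cap\{F<Y+\delta\}$ can be joined, by a $C^2$-continuous path in this set, to a metric with $d<r$.*

*Proof.* The inequalities and flows quoted below descend from the orientable double cover, so orientability is not needed.

*The LCF case.* Statement (i) is in [GW]. It is also shown there that, from any initial metric in $\mathcal C_k$, the flow
$$\dot h=-\big(\log(\sigma_k/\sigma_l)(h)-c(t)\big)h,$$
with $c(t)$ chosen to preserve $E_l$, exists in $\mathcal C_k$ for all time. It does not increase $E_k$, and it converges in $C^2$ to a smooth solution of $\sigma_k=\mathrm{const}\cdot\sigma_l$ in $\mathcal C_k$.

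By [LL], the solutions of $\sigma_k=\sigma_l$ in $\mathcal C_k$ form a $C^\infty$-compact set unless $M$ is conformally the sphere. On the sphere they are all round. Thus normalized solutions with $F\to Y$ subconverge, modulo conformal diffeomorphisms, to an element of $\mathcal M$. Together with the flow, this gives (ii) and (iii).

*The non-LCF case, $k=2$, $l=0$.* Use the base $g_0$, scaled to unit volume. Ge and Wang [GeW, §4] prove $Y>0$ and
$$\int e^{-a_2w}(1+|\nabla w|^4)\le CE_2(w)\qquad\text{on }\mathcal C_2 .$$
By Cauchy–Schwarz,
$$E_1=\int e^{-a_1w}\big(\tfrac{n-2}2|\nabla w|^2+\sigma_1(g_0)\big)\le C(E_2E_0)^{1/2}\le CE_2^{a_1/a_2}.$$
This proves (i).

Let $V_\epsilon=\int e^{-(n-2\epsilon)w}$ and $F_\epsilon=E_2/V_\epsilon^{a_2/(n-2\epsilon)}$. Then $F\le F_\epsilon$ by Hölder's inequality, and $F_\epsilon(h)\to F(h)$ as $\epsilon\to0$. For $\epsilon>0$, the flow of [GeW, §§2, 5] stays in $\mathcal C_2$, preserves $V_\epsilon$, does not increase $E_2$, and converges to a solution of
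$$\sigma_2(A_w)=c\,e^{-(4-2\epsilon)w},\qquad V_\epsilon=1,\qquad c=F_\epsilon(g_w).$$
So (ii) and (iii) follow if solutions $w_j$ with $0\le\epsilon_j\to0$ and $c_j\to Y$ subconverge smoothly.

Put $m_j=-\min w_j$ and $r_j=e^{-(1-\epsilon_j/2)m_j}$. By [GeW, §3],
$$|\nabla w_j|^2+|\nabla^2w_j|\le C(1+r_j^{-2}).$$
If $m_j$ is bounded above, the normalization and the Evans–Krylov theorem give subconvergence.

Suppose instead that $m_j\to\infty$, and rescale $w_j+m_j$ by $r_j$ around a minimum point. The rescaled value of $V_{\epsilon_j}$ is $e^{-\epsilon_j(n-4)m_j/2}\le1$. The limit is a 2-admissible conformal metric on $\mathbb R^n$ with $\sigma_2=Y$ and volume at most $1$. It is round by the Liouville theorem of [LL], so $Y_{2,0}(\mathbb S^n)\le Y$. This contradicts the strict inequality $Y<Y_{2,0}(\mathbb S^n)$ of [STW, Lemma 2.2]. ∎

## 3. Two auxiliary equations

Fix a base $g\in\mathcal C_k$. The test function in the next lemma is standard; see [Ch]. What matters here is that the bound does not depend on $Q$ or $\varphi$.

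**Lemma 3.1.** *Let $Q$ be a smooth, concave, $O(n)$-invariant function on $\Gamma_j$, $j\ge1$, with positive definite derivative. Let $\varphi$ be smooth, convex and increasing. If $v,b$ are smooth, $A_v\in\Gamma_j$ and $Q(A_v)=\varphi(v-b)$, then*
$$|\nabla v|^2+\sigma_1(A_v)\le C(g,\|b\|_{C^2}).$$

*Proof.* Let $Q^{pq}$ be the derivative of $Q$ at $A_v$, and let $\mathcal T$ be its trace. Put
$$L\psi=Q^{pq}\big(\psi_{pq}+2v_p\psi_q-\langle\nabla v,\nabla\psi\rangle\delta_{pq}\big),\qquad H=\Delta v+|\nabla v|^2 .$$
We have
$$0<\sigma_1(A_v)=\sigma_1(A_0)+H-\tfrac n2|\nabla v|^2 .$$
So it suffices to bound $H$ from above. The same inequality gives $|\nabla v|^2\le C(1+|\nabla^2v|)$.

Commuting derivatives gives, up to errors $O(\mathcal T(1+|\nabla^2v|))$,
$$L\Delta v=Q^{pq}\Delta(A_v)_{pq}-2Q^{pq}v_{pm}v_{qm}+\mathcal T|\nabla^2v|^2,$$
$$L|\nabla v|^2=2v_mQ^{pq}\nabla_m(A_v)_{pq}+2Q^{pq}v_{pm}v_{qm}.$$
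Add these, and use the concavity of $Q$ and the convexity of $\varphi$:
$$LH\ge\varphi'\,\big(H-\Delta b-|\nabla b|^2\big)+\mathcal T\big(|\nabla^2v|^2-C-C|\nabla^2v|\big).$$
At a maximum of $H$, therefore, either $H\le\Delta b+|\nabla b|^2$ or $|\nabla^2v|\le C$. In both cases $H\le C$. ∎

**Lemma 3.2 (replacement).** *Let $\nu\ge0$ satisfy $\sigma_k(A_0)>\nu\sigma_l(A_0)$ on $M$. Let $g_w\in\mathcal C_{k-1}$ and $\tau>0$. Then there is a $C^2$-continuous path of smooth functions $v\le w$ with $g_v\in\mathcal C_{k-1}$, starting at $w$, along which*
$$E_k(v)-E_k(w)\le\theta\,\nu\, e^{2(k-l)\max w}\,\big(E_l(v)-E_l(w)\big)+\tau .\tag{3.1}$$
*Its endpoint $\hat w$ satisfies $A_{\hat w}\in\Gamma_k$ and $\sigma_k(A_{\hat w})>\nu\sigma_l(A_{\hat w})$.*

*Proof.* For small $\epsilon>0$ define on $\Gamma_{k-1}$
$$Q=\frac{\sigma_k-\nu\sigma_l-\epsilon}{\sigma_{k-1}} .$$
By (A1) and (A4), $Q$ is concave with positive definite derivative. Also $Q(A_0)\ge c_0>0$. Choose $S>0$, independent of $\epsilon$, such that $f:=Q(A_w)+S\ge1$. Consider
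$$Q(A_v)+s=p,\qquad p:=f\,e^{(v-w)/\epsilon},\qquad s\in[0,S].\tag{3.2}$$
For $s=S$ this is solved by $v=w$. We continue this solution as $s$ decreases. The constants $C$ below may depend on $w$, but not on $\epsilon$ or $s$.

The linearized operator $L-p/\epsilon$ is invertible, and $(L-p/\epsilon)\partial_sv=-1$. By the maximum principle $\partial_sv>0$, so $v\le w$ and $0<p\le f$. At a minimum of $v$ we have $A_v\ge A_0$, hence $p\ge c_0$. Thus $v\ge\min w-C$.

Lemma 3.1, with $b=w-\epsilon\log f$, bounds $|\nabla v|$ and $\sigma_1(A_v)$. Moreover $\sigma_2(A_v)\ge-S\sigma_1(A_v)$: for $k=2$ this follows from (3.2), and for $k\geq3$ from $A_v\in\Gamma_2$. Since $|A|^2=\sigma_1^2-2\sigma_2$, we obtain $\|v\|_{C^2}\le C$.

For fixed $\epsilon$, the set $\{A\in\Gamma_{k-1}:|A|\le C,\ Q(A)\ge-S\}$ is compact. Indeed, if $\sigma_{k-1}\to0$ in this set, then eventually $\sigma_k\ge\epsilon/2$, contradicting Maclaurin's inequality. So (3.2) is uniformly elliptic. The Evans–Krylov and Schauder estimates continue the smooth solution down to $s=0$. There $Q(A_v)>0$, which gives the claims about $\hat w$.

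It remains to prove (3.1). By (3.2),
$$\sigma_k(A_v)\le\nu\sigma_l(A_v)+\epsilon+Cp,\qquad p\,\partial_sv=\epsilon\,\partial_sp .$$
Since $a_l-a_k=2(k-l)$ and $v\le w$, formula (2.2) gives
$$-\frac{\partial_sE_k(v)}{a_k}\le-\nu e^{2(k-l)\max w}\,\frac{\partial_sE_l(v)}{a_l}+C\epsilon\,\partial_s\!\int(v+p)\,dv_g .$$
Integrate from $s$ to $S$. As $v$ and $p$ are bounded, the last term contributes $O(\epsilon)$. Taking $\epsilon$ small proves (3.1). ∎

Taking $\nu=0$, using (2.3) and letting $\tau\to0$, we get
$$E_k\ge YE_l^{\theta}\quad\text{on }\mathcal C_{k-1},\text{ and by approximation on }\overline{\mathcal C}_{k-1}.\tag{3.3}$$
Compare [GWW], where inequalities of this type are obtained by a flow.

**Lemma 3.3 (localized inequality).** *Let $h=g_w\in\mathcal C_k$, $\eta>0$ and $0\le i<k$. Then*
$$\int_{\{w\le-2\eta\}}\sigma_i(h)\,dv_h\le C\Big(\int_{\{w\le-\eta\}}\sigma_k(h)\,dv_h\Big)^{a_i/a_k}\le C'B_k(w)^{a_i/a_k},$$
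*where $C,C'$ depend only on $n,k,\eta$ and $Y_{k,i}$.*

*Proof.* For $u=e^{-\beta w}$ put $\mathcal A[u]=uA_w$. A direct computation gives
$$\mathcal A[u]=uA_0-\frac{\nabla^2u}{\beta}-\frac{R(\nabla u)}{u},\qquad R(\xi)=\frac{k|\xi|^2I-n\,\xi\otimes\xi}{2k\beta^2}.$$
Here $R(\xi)\in\overline\Gamma_k$, because $\sigma_j(k-n,k,\dots,k)$ is a positive multiple of $k-j$. Hence
$$\mathcal A[t+\tilde u]\succeq\mathcal A[\tilde u]\qquad\text{for constants }t>0\text{ and functions }\tilde u>0.\tag{3.4}$$

Let $t=e^{\beta\eta}>1$. Let $f$ be smooth, with $0<f\le1$ and $f=1$ on $\{u\ge t\}$. We solve for $\tilde u=e^{-\beta v}$, $g_v\in\mathcal C_k$, in
$$\sigma_k(\mathcal A[\tilde u])=f\,\sigma_k(\mathcal A[u]).\tag{3.5}$$
This has the form $\log\sigma_k(A_v)=k\beta(v-b)$, whose linearization is invertible. Comparison at the extrema of $\tilde u/u$ gives $(\min f)^{1/k}\le\tilde u/u\le1$. Lemma 3.1 then gives a $C^2$ bound, and with it uniform ellipticity. So the continuity method with $f^s$, $0\le s\le1$, produces a smooth solution.

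We claim that $u\le t+\tilde u$. Otherwise $u/(t+\tilde u)$ has a maximum $m>1$. At the maximum point $u>t$, so $f=1$, and $\mathcal A[u]\ge m\,\mathcal A[t+\tilde u]$. By (3.4) and (3.5) this gives $\sigma_k(\mathcal A[u])\ge m^k\sigma_k(\mathcal A[u])$, which is impossible.

Consequently $(1-1/t)u\le\tilde u\le u$ on $\Omega=\{w\le-2\eta\}=\{u\ge t^2\}$. That is, $0\le v-w\le C$ on $\Omega$. Since $\tilde u\le u$ everywhere,
$$E_k(v)=\int\tilde u^k\sigma_k(\mathcal A[\tilde u])\,dv_g\le\int f\sigma_k(h)\,dv_h .$$

Put $z=\log(e^w+e^v)\ge v$. By (2.1), $g_z\in\mathcal C_k$ and $A_z\succeq e^{w-z}A_w$. On $\Omega$ we have $z-w\le C$. By (2.3) and Proposition 2.1(i),
$$\int_\Omega\sigma_i(h)\,dv_h\le CE_i(z)\le CE_i(v)\le CE_k(v)^{a_i/a_k}.$$
Letting $f$ decrease to the indicator function of $\{u\ge t\}$ proves the first inequality.

For the second, $\sigma_k(A_{tw})\ge t^k\sigma_k(A_w)$ for $t\in[0,1]$ by (2.1). Also
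$$x^2\int_0^1(1-t)t^ke^{-a_k(1-t)x}\,dt\ge c(\eta)>0\qquad\text{for }x\ge\eta .$$
Taking $x=-w$ in (2.4) gives $Z_k\ge c(\eta)\int_{\{w\le-\eta\}}\sigma_k(h)\,dv_h$. ∎

## 4. The remainders control the Sobolev norms

**Lemma 4.1.** *Let $g\in\mathcal C_k$, $h=g_w\in\overline{\mathcal C}_{k-1}$, $w\le1$ and $u=e^{-\beta w}$. Then*
$$\|w\|^2_{W^{1,2}(g)}+\|u-1\|^2_{W^{1,2}(g)}+\|u-1\|^{2k}_{W^{1,2k}(g)}\le C\sum_{i=0}^k\max\{B_i(w),0\},$$
*where $C$ depends only on $n,k$ and $\sup|S_g|_g$.*

*Proof.* Unless indicated otherwise, derivatives and integrals in this proof refer to $h$. Put $S=h^{-1}S_h$, $b=h^{-1}S_g$ and $\rho=|\nabla w|^2$. Then $|b|\le C$, because $w\le1$, and
$$\nabla^2w=S-b+\nabla w\otimes\nabla w-\tfrac12\rho I.\tag{4.1}$$
Write $\sigma_j=\sigma_j(S)$ and $T_j=T_j(S)$. Define the nonnegative quantities
$$G_0=B_0(w)=\frac1n\int(e^{-nw}-1+nw)\,dv_g,\qquad G_i=\sum_{j=0}^{i-1}2^{j-i}\int\sigma_j\,\rho^{\,i-j}\quad(1\le i\le k).$$
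The term $j=0$ of $G_i$ is $2^{-i}\int e^{-a_iw}|\nabla w|_g^{2i}dv_g$. Since $w\le1$, $2\beta\le a_1$ and $2k\beta=a_k<n$, the left side of the lemma is at most $C(G_0+G_1+G_k)$. By induction on $i$, it therefore suffices to prove
$$B_i=\tfrac1iG_i+O(G_0+\dots+G_{i-1}),\qquad1\le i\le k.\tag{4.2}$$

Fix $i$. Put $I_j=\int\sigma_j\rho^{i-j}$ and $N_j=\int\rho^{i-1-j}T_j(\nabla w,\nabla w)$. For $0\le j\le i-1$ and $m=i-1-j$, integrate $\operatorname{div}(\rho^mT_j\nabla w)$ and use (4.1):
$$(j+1+2m)I_{j+1}-2mN_{j+1}+(m+1)N_j-\tfrac{n-j}2I_j=\int\Big(\rho^m\langle T_j,b\rangle+2m\rho^{m-1}\langle b\nabla w,T_j\nabla w\rangle\Big).$$
Terms with the factor $m$ are absent when $m=0$. For $j\le i-2$ we have $0\le T_j\le n\sigma_jI$, so the right side is $O(G_{i-1})$.

Multiply by $2^{-m}$ and sum over $j$. The terms $N_j$ with $j\ge1$ cancel, and $N_0=I_0$. The result is
$$iE_i(h)=a_iG_i+\int\langle T_{i-1},b\rangle+O(G_{i-1}).\tag{4.3}$$

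For $0\le d\le i-1$, let $M_d$ be the integral of the polarization of $\sigma_i$ with $d$ arguments equal to $S$ and $i-d$ equal to $b$. The integral in (4.3) is $iM_{i-1}$, and $M_0=\int e^{-a_iw}\sigma_i(g)\,dv_g$. By (4.1),
$$M_d-M_{d-1}=\int\sigma_i\big(\underbrace{S,\dots,S}_{d-1},\underbrace{b,\dots,b}_{i-d},\nabla^2w+O(\rho)\big).$$

Write the polarization with the generalized Kronecker symbol and integrate $\nabla^2w$ by parts. Only antisymmetrized derivatives of $S$ and $b$ occur.

* In the LCF case, those of $S$ vanish. Those of $b$ are $O(|\nabla w|)$, because $S_g$ is Codazzi for $g$ and the two connections differ by $O(|\nabla w|)$.
* In case (b), only $i=2$, $d=1$ occurs. Then only the trace of the antisymmetrized derivative of $b$ appears, and the contracted Bianchi identity for $g$ gives the same bound.

Every remaining term is $O(\rho)$ times a minor of $S$ of order $d-1\le k-2$. By (A3),
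$$|M_d-M_{d-1}|\le C\int\sigma_{d-1}\rho\le CG_d .$$
Inserting this in (4.3) gives
$$B_i=\frac{G_i}{i}+\frac1{a_i}\int(e^{-a_iw}-1+a_iw)\,\sigma_i(g)\,dv_g+O(G_0+\dots+G_{i-1}).$$
The integral is $O(G_0)$ since $a_i\le n$. This proves (4.2). ∎

## 5. A coercivity estimate for the quotient

Let $\mathcal K_\nu=\{A\in\Gamma_k:\sigma_k(A)\ge\nu\sigma_l(A)\}$. By (A1), this set is convex and $\mathcal K_\nu+\overline\Gamma_k\subset\mathcal K_\nu$. By (2.2), each $g_*\in\mathcal M$ satisfies $\sigma_k(g_*)=Y\sigma_l(g_*)$.

**Proposition 5.1.** *Let $g_*\in\mathcal M$. There are $\nu\in(0,Y)$ and $r_1,c,C>0$ with the following property. Let the base be $g=e^{-2\alpha}g_*$, with $\alpha$ smooth and $\|\alpha\|_{C^2}\le r_1$, and let $|\mu-Y|\le r_1$. If $y$ is smooth and*
$$A_y\in\mathcal K_\nu,\qquad y\le r_1,\qquad B_k(y)\le r_1,$$
*then*
$$\sum_{i<k}B_i(y)\le CB_k(y),\qquad \mu B_l(y)\le(1-c)B_k(y)+C\|y\|_{L^2}^2 .\tag{5.1}$$

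*Proof.* All constants are uniform for $g$ in a small $C^2$-neighbourhood of $g_*$. We use the fact that a polynomial $q$ of bounded degree which is nonnegative on $[0,1]$ satisfies
$$\max_{[0,1]}q\le C\int_0^{1/2}q .\tag{5.2}$$

*Step 1: the first inequality when $|y|\le1$ and $A_y\in\Gamma_k$.* For a unit vector $e$ and $1\le i<k$ put
$$R_i(A)=\Big(\frac{T_{k-1}(A)(e,e)}{T_{i-1}(A)(e,e)}\Big)^{1/(k-i)} .$$
By (A1), (A2) and (2.1),
$$R_i(A_{ty})\ge(1-t)R_i(A_0)+tR_i(A_y).\tag{5.3}$$
Hence $T_{i-1}(A_{ty})\le CT_{k-1}(A_{ty})$ for $t\le\frac12$. In the same way $\sigma_i(A_{ty})\le C\sigma_k(A_{ty})$ for $t\le\frac12$ and $0\le i<k$. Apply (5.2) at each point of $M$ in (2.4). This gives $X_i\le CX_k$ and $Z_i\le CZ_k$, so $B_i\le CB_k$.

*Step 2: the second inequality when $|y|\le\eta$, for a small $\eta$ chosen below.* For $l=0$ it follows from $B_0\le C\|y\|_2^2$. Let $l\ge1$.

The positivity of the derivative in (A1) says that $R_l^{k-l}>\sigma_k/\sigma_l$ on $\Gamma_k$. So $R_l(A_y)^{k-l}\ge\nu$. By compactness, $R_l(A_0)^{k-l}$ exceeds $Y$ by a fixed positive amount.

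The ratio of the integrand of $\mu X_l$ to that of $X_k$ is at most $\mu e^{2(k-l)\eta}R_l(A_{ty})^{l-k}$. By (5.3), there is a fixed $\kappa>0$ with the following property. For any $\epsilon>0$, if $\eta$, $Y-\nu$ and $|\mu-Y|$ are small enough, this ratio is at most $1+\epsilon$ on $[0,1]$ and at most $1-\kappa$ on $[0,\frac12]$. By (5.2), the interval $[0,\frac12]$ carries a fixed fraction of $X_k$. Hence, for a fixed $c_0>0$,
$$\mu X_l\le(1-2c_0)X_k .\tag{5.4}$$

Next we bound $Z_j$ for $1\le j\le l$. Take (4.1) with $w=ty$, contract with $y^2T_{j-1}$, and integrate by parts in the metric $g_{ty}$. After dropping a nonpositive term, we get in that metric
$$j\int y^2\sigma_j\le2\eta\int T_{j-1}(\nabla y,\nabla y)+C\int y^2\sigma_{j-1}+C\eta^2G_j(ty).$$
By (4.2) and Step 1,
$$G_j(ty)\le C\sum_{i\le j}B_i(ty)\le C\sum_{i\le j}B_i(y)\le CB_k(y).$$
Integration against $(1-t)\,dt$ gives $Z_j\le CZ_{j-1}+C\eta B_k$. Since $Z_0\le C\|y\|_2^2$,
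$$Z_l\le C\|y\|_2^2+C\eta B_k,$$
with $C$ independent of $\eta$. We now fix $\eta$ and $Y-\nu$ so small that, with (5.4),
$$\mu B_l\le(1-c_0)B_k+C\|y\|_2^2 .$$

*Step 3: the general case.* Take $r_1\le\eta$ so small that $A_0\in\mathcal K_\nu$. Let $\chi$ be smooth and convex, equal to the identity on $[-\eta/2,\infty)$ and constant on $(-\infty,-\eta]$. Put $y'=\chi(y)$. Then $y\le y'$ and $|y'|\le\min\{\eta,|y|\}$. By (2.1), $A_{y'}\in\mathcal K_\nu$. So Steps 1 and 2 apply to $y'$.

The functions $y$ and $y'$ agree outside $\Omega=\{y\le-\eta/2\}$. By Lemma 3.3, for $i<k$,
$$B_i(y)-B_i(y')\le\frac1{a_i}\int_\Omega\sigma_i(g_y)\,dv_{g_y}\le CB_k(y)^{a_i/a_k}.$$
By (2.3) and Lemma 3.3 with $i=0$,
$$B_k(y')-B_k(y)\le\int(y'-y)\sigma_k(g)\,dv_g\le C\int_\Omega e^{-ny}\,dv_g\le CB_k(y)^{n/a_k}.$$
All these exponents exceed $1$. For small $r_1$, the estimates for $y'$ therefore imply (5.1) for $y$. ∎

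## 6. Local stability

**Proposition 6.1.** *Let $g_*\in\mathcal M$. There are $r,C>0$ and $\gamma\ge0$ with the following property. Suppose that $h=e^{-2w}g_*\in\overline{\mathcal C}_{k-1}$ and*
$$E_l(h)=1,\qquad\|w\|_{L^1(g_*)}<r,\qquad E_k(h)-Y<\delta\le r .$$
*Then $h=e^{-2w'}g'$ for some $g'\in\mathcal M$, and $u=e^{-\beta w'}$ satisfies*
$$\|w'\|_{L^1(g')}+\|u-1\|_{W^{1,2}(g')}\le C\delta^{\frac1{2+\gamma}},\qquad\|u-1\|_{W^{1,2k}(g')}\le C\delta^{\frac1{\max\{2k,2+\gamma\}}}.\tag{6.1}$$
*One may take any $\gamma$ for which (6.3) below holds. In the non-degenerate case one may take $\gamma=0$.*

*Proof.* *Step 1: a finite-dimensional reduction.* With base $g_*$, put $D(w)=E_k(w)-YE_l(w)^\theta$. This function is nonnegative and analytic near $0$ in $C^{2,1/2}$. Its $L^2(g_*)$-gradient $\mathcal N$ is an analytic map into $C^{0,1/2}$, and $\mathcal N(0)=0$. Its Hessian $\mathcal L$ at $0$ is given by
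$$\langle\mathcal L\phi,\phi\rangle=a_k\int\Big[(T_{k-1}-YT_{l-1})(\nabla\phi,\nabla\phi)-2(k-l)\,\sigma_k\,(\phi-\bar\phi)^2\Big]dv_{g_*},\tag{6.2}$$
where $\bar\phi=\int\phi\,\sigma_l\,dv_{g_*}$. The operator $\mathcal L$ is nonnegative and self-adjoint, and it is elliptic by (A1).

Let $\Lambda>0$ be a large number, fixed in Step 3. Let $V$ be the sum of the eigenspaces of $\mathcal L$ with eigenvalue at most $\Lambda$, and let $\Pi$ be the orthogonal projection onto $V$. The implicit function theorem gives an analytic map $\xi\mapsto\alpha(\xi)=\xi+O(|\xi|^2)$ from a neighbourhood of $0$ in $V$ into $C^{2,1/2}$, with
$$\Pi\alpha(\xi)=\xi,\qquad\mathcal N(\alpha(\xi))\in V .$$
Each $\alpha(\xi)$ is smooth by elliptic regularity. All critical points of $D$ near $0$ are of this form.

Put $\Sigma=D\circ\alpha\ge0$ and $\mathcal Z=\Sigma^{-1}(0)$. The Łojasiewicz distance inequality for analytic functions gives $c>0$ and $\gamma\ge0$ with
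$$\Sigma(\xi)\ge c\operatorname{dist}(\xi,\mathcal Z)^{2+\gamma}\qquad\text{near }0.\tag{6.3}$$
In the non-degenerate case, $\mathcal Z$ is a manifold tangent to $\ker\mathcal L$, and the Hessian $\mathcal L|_V$ of $\Sigma$ is positive transversally to it. Taylor's theorem then gives (6.3) with $\gamma=0$.

*Step 2: replacement.* Assume first that $h\in\mathcal C_{k-1}$. Since $\sigma_1(h)>0$, we have $\Delta w\ge-C$. Hence
$$w\le e^{t\Delta}w+Ct\le Ct^{-n/2}r+Ct\qquad(0<t\le1).$$
So $w\le o(1)$ as $r\to0$.

Let $\nu$ be as in Proposition 5.1, and fix $\nu<\nu_1<\nu_2<Y$. Apply Lemma 3.2 with base $g_*$, parameter $\nu_1$ and $\tau=\delta$. Along the path, $x=E_l(v)-1\ge0$ is continuous and starts at $0$. For small $r$, (3.3) and (3.1) give
$$Y(1+x)^\theta\le E_k(v)\le Y+2\delta+\theta\nu_2x .$$
Since $\nu_2<Y$, we have $Y((1+x)^\theta-1)-\theta\nu_2x\ge cx$ on a fixed interval $[0,x_0]$. By continuity, $x\le C\delta$ along the whole path. Thus the endpoint $\hat h=e^{-2\hat w}g_*$ satisfies
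$$1\le E_l(\hat h)\le1+C\delta,\qquad Y\le E_k(\hat h)\le Y+C\delta .\tag{6.4}$$

From $A_{\hat w}\in\mathcal K_{\nu_1}$ and Maclaurin's inequality we get $\sigma_l(A_{\hat w})\ge c$. On the segment $w_t=(1-t)w+t\hat w\le1$ we therefore have $\sigma_l(A_{w_t})\ge ct^l$. By (2.2) and (6.4),
$$\|w-\hat w\|_{L^1}\le C\big(E_l(\hat h)-E_l(h)\big)\le C\delta .\tag{6.5}$$

*Step 3: the estimate for $\hat h$.* Put $\xi=\Pi\hat w$, so that $|\xi|\le C_\Lambda r$. From now on the base is $g=e^{-2\alpha(\xi)}g_*$. Put
$$\hat y=\hat w-\alpha(\xi)\in V^\perp,\qquad y=w-\alpha(\xi),\qquad\mu=YE_l(g)^{\theta-1}.$$
Then $\hat h=g_{\hat y}$ and $h=g_y$.

For fixed $\Lambda$ and small $r$, Proposition 5.1 applies to $\hat y$. Indeed:

* $g^{-1}S_{\hat h}=e^{2\alpha(\xi)}g_*^{-1}S_{\hat h}\in\mathcal K_\nu$, because $\nu<\nu_1$;
* $\hat y\le y\le o(1)$;
* $B_k(\hat y)=o(1)$, by (6.4), (6.5) and the definition of $B_k$.

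The derivative of $D$ at $\alpha(\xi)$ vanishes in the direction $\hat y$. By the concavity of $x\mapsto x^\theta$ and (5.1),
$$D(\hat w)-\Sigma(\xi)\ge a_k\big(B_k(\hat y)-\mu B_l(\hat y)\big)\ge cB_k(\hat y)-C\|\hat y\|_2^2 .$$
By Lemma 4.1 and (5.1),
$$\Lambda\|\hat y\|_{L^2(g_*)}^2\le\langle\mathcal L\hat y,\hat y\rangle\le C\|\hat y\|^2_{W^{1,2}}\le CB_k(\hat y).$$
The constants in these two lines do not depend on $\Lambda$. We fix $\Lambda$ so large that the $L^2$ term is absorbed. Since $D(\hat w)\le C\delta$ by (6.4), we conclude
$$\Sigma(\xi)+\sum_{i=0}^kB_i(\hat y)\le C\delta .\tag{6.6}$$

*Step 4: return to $h$.* For $i<k$ we have $E_i(h)\le E_i(\hat h)$ by (2.3). Also $E_k(h)\le E_k(\hat h)+\delta$ by (6.4). So (6.5) and (6.6) give $B_i(y)\le C\delta$ for all $i\le k$. By Lemma 4.1,
$$\|y\|_2^2+\|e^{-\beta y}-1\|^2_{W^{1,2}}+\|e^{-\beta y}-1\|^{2k}_{W^{1,2k}}\le C\delta .\tag{6.7}$$
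In particular,
$$E_l(g)-1=a_l\Big(\int y\,\sigma_l(g)\,dv_g-B_l(y)\Big)=O(\delta^{1/2}).$$

By (6.3) and (6.6), there is $\zeta\in\mathcal Z$ with $|\xi-\zeta|\le C\delta^{1/(2+\gamma)}$. Let $g'\in\mathcal M$ be the normalized multiple of $e^{-2\alpha(\zeta)}g_*$. Then $g=e^{-2\psi}g'$ with $\|\psi\|_{C^2}\le C\delta^{1/(2+\gamma)}$. Since $w'=y+\psi$, estimate (6.7) yields (6.1).

Finally, let $h\in\overline{\mathcal C}_{k-1}$. Apply the result to the normalized multiples of $e^{-2tw}g_*\in\mathcal C_{k-1}$, and let $t\uparrow1$. The points $\zeta$ stay in a compact subset of $\mathcal Z$, so (6.1) passes to the limit along a subsequence. ∎

## 7. Proof of Theorem 1

By Proposition 2.1(ii), finitely many small neighbourhoods of centres $g_*$ cover $\mathcal M$ modulo conformal diffeomorphisms. Let $\gamma$ be the largest of their exponents. Proposition 6.1 gives $r_0,C>0$ such that, for $h\in\overline{\mathcal C}_{k-1}$,
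$$d(h)\le r_0,\quad F(h)-Y<r_0\quad\Longrightarrow\quad d(h)^{2+\gamma}+\operatorname{dist}_\gamma(h)\le C\,(F(h)-Y).\tag{7.1}$$
Choose $\delta_0<r_0$ such that $C\delta_0<r_0^{2+\gamma}$ and such that Proposition 2.1(iii) holds with $r=r_0$, $\delta=\delta_0$.

Let $h=e^{-2w}g_0\in\overline{\mathcal C}_{k-1}$ satisfy $F(h)<Y+\delta_0$. We join $h$ to a metric with $d<r_0$, inside $\overline{\mathcal C}_{k-1}\cap\{F<Y+\delta_0\}$, in three stages.

1. Follow $e^{-2tw}g_0$, with $t$ slightly below $1$, into $\mathcal C_{k-1}$.
2. Follow the path of Lemma 3.2, with $\nu=0$ and small $\tau$, into $\mathcal C_k$. Along it $E_l$ is at least its initial value, and $E_k$ increases by at most $\tau$.
3. Follow the path of Proposition 2.1(iii).

By (7.1), the continuous function $d$ never equals $r_0$ on this path. Hence $d(h)<r_0$, and (7.1) gives (1.1).

If $F(h)\ge Y+\delta_0$, then (1.1) holds because $\operatorname{dist}_\gamma$ is bounded, as one sees by letting $\lambda\to0$.

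On the unit sphere, (6.2) is a positive multiple of $\int\big(|\nabla\phi|^2-n(\phi-\bar\phi)^2\big)$. Its kernel consists of the spherical harmonics of degree at most one. These form the tangent space to the manifold of round metrics, so $\mathcal M$ is non-degenerate. ∎

## 8. Proof of Theorem 2

Put $a=n-2k$ and $b=2k$. The base is the product metric $dt^2+g_{\mathbb S^{n-1}}$, for which $A_0=\operatorname{diag}(-\frac12,\frac12,\dots,\frac12)\in\Gamma_k$.

### Uniqueness

A metric in $\mathcal C_k$ with constant $\sigma_k$ lifts to a complete $k$-admissible solution on $\mathbb R^n\setminus\{0\}$. Such a solution, having a non-removable singularity, is radial [Li]. So $w=w(t)$. With $z=1-w'^2$,
$$\sigma_k(A_w)=\tau_1z^{k-1}(w''+\beta z),\qquad\tau_1=2^{1-k}\tbinom{n-1}{k-1}.\tag{8.1}$$
Here $z>0$, since $z$ never vanishes and equals $1$ at the extrema of $w$.

After scaling, the equation is $z^{k-1}(w''+\beta z)=\beta e^{-bw}$. It has the first integral
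$$z^k=\tfrac ane^{-bw}+He^{aw},\qquad H\text{ constant}.$$
Suppose $w$ is periodic and nonconstant. Then $z=1$ at two different values of $w$, so $H>0$. A suitable translate $x=w-\mathrm{const}$ satisfies
$$x'^2=1-e^{W(x)-W_0},\qquad W(x)=\frac1k\log\frac{ae^{-bx}+be^{ax}}n,\qquad W_0>0 .$$
The function $W$ is strictly convex, with minimum $W(0)=0$.

Let $s(r)$ be the level at which $\{W\le s\}$ has length $2r$, and let $m\pm r$ be its endpoints. Put $\ell(x)=\log(\sinh x/x)$. The equation $W(m-r)=W(m+r)$ gives $nm=\ell(br)-\ell(ar)$. Substitution yields
$$k\,s(r)=\ell(nr)-\frac{a\,\ell(ar)+b\,\ell(br)}n .$$

The function $\ell''(x)=x^{-2}-\sinh^{-2}x$ decreases from $\frac13$ on $(0,\infty)$. This is equivalent to Lazarević's classical inequality $\cosh x<(\sinh x/x)^3$. Therefore
$$k\,s''(r)\le\Big(n^2-\frac{a^3+b^3}n\Big)\ell''(nr)=3ab\,\ell''(nr)\le2ka .$$
Since $s(0)=s'(0)=0$ and $s'\ge0$, we get $s'\le2\sqrt{as}$. The minimal period of $x$ is thus
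$$2\int_{\{W<W_0\}}\frac{dx}{\sqrt{1-e^{W-W_0}}}>4\int_{\{s<W_0\}}\frac{dr}{\sqrt{W_0-s(r)}}\ge\frac2{\sqrt a}\int_0^{W_0}\frac{ds}{\sqrt{s(W_0-s)}}=2\pi T_* .$$
So for $T\le T_*$ there is no nonconstant solution. By Proposition 2.1(ii), $\mathcal M$ consists of the normalized product metric.

### The Hessian

We have $T_{k-1}(A_0)=\operatorname{diag}(\tau_1,\tau_2,\dots,\tau_2)$ and $\sigma_k(A_0)=\beta\tau_1$. The identity $\langle T_{k-1},A_0\rangle=k\sigma_k$ gives $(n-1)\tau_2=(a+1)\tau_1$. So (6.2) is a positive multiple of
$$\int\Big(\phi_t^2+\frac{a+1}{n-1}|\nabla_{\mathbb S^{n-1}}\phi|^2-a(\phi-\bar\phi)^2\Big).$$
For $T<T_*$ its kernel consists of the constants, and Theorem 1 holds with $\gamma=0$. For $T=T_*$ the kernel is spanned by $1,\cos\vartheta,\sin\vartheta$, where $\vartheta=\sqrt a\,t$.

### The critical radius

Let $T=T_*$, and let $\langle\cdot\rangle$ denote the average. For $w=w(t)$, integration by parts in (8.1) gives
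$$\frac{E_k(w)}{E_k(0)}=\Big\langle e^{-aw}\Big(1+kw'^2-\frac{k(k-1)}6w'^4+O(w'^6)\Big)\Big\rangle,\qquad \frac{E_0(w)}{E_0(0)}=\langle e^{-nw}\rangle .$$
Take $w=\epsilon\cos\vartheta+\epsilon^2q\cos2\vartheta$ with $q\in\mathbb R$. Up to $O(\epsilon^5)$,
$$\langle w^2\rangle=\tfrac12(\epsilon^2+q^2\epsilon^4),\qquad\langle w_\vartheta^2\rangle=\tfrac12\epsilon^2+2q^2\epsilon^4,\qquad\langle w^3\rangle=\langle ww_\vartheta^2\rangle=\tfrac34q\epsilon^4,$$
$$\langle w^4\rangle=\langle w_\vartheta^4\rangle=\tfrac38\epsilon^4,\qquad\langle w^2w_\vartheta^2\rangle=\tfrac18\epsilon^4 .$$
The terms of order $\epsilon^2$ cancel in $\log F$, and we obtain
$$\log\frac{F(g_w)}Y=ak\Big[\frac32\Big(q+\frac{2k-a}{12}\Big)^2+\frac{a^2+2ka+4k^2+3a}{48}\Big]\epsilon^4+O(\epsilon^5).\tag{8.2}$$
For small $\epsilon$ these metrics lie in $\mathcal C_k$, and $\operatorname{dist}_\gamma(g_w)\ge c|\epsilon|^{2+\gamma}$. So (1.1) fails for $\gamma<2$.

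It remains to prove (6.3) with $\gamma=2$. Here $\mathcal Z$ consists of constants, and $\alpha(\xi+c)=\alpha(\xi)+c$ by scaling and local uniqueness. So we may assume $\xi\perp1$. After a rotation of the circle,
$$\alpha(\xi)=\epsilon\cos\vartheta+\psi,\qquad\psi\perp\ker\mathcal L .$$
Since $V$ is finite-dimensional and $\alpha(\xi)=\xi+O(|\xi|^2)$, we have
$$\|\psi\|_{C^{2,1/2}}\le C(\|\psi\|_2+\epsilon^2),\qquad|\xi|\le C(|\epsilon|+\|\psi\|_2).$$

The $\epsilon^3$ term in the Taylor expansion vanishes by the symmetry $\vartheta\mapsto\vartheta+\pi$. Therefore
$$\log\frac FY=P_2(\psi)+\epsilon^2P_1(\psi)+P_0\,\epsilon^4+o(\epsilon^4+\|\psi\|_2^2).$$
Here $P_2$ is a positive multiple of the Hessian, $P_1$ is linear, and $P_0$ is a constant.

By invariance under $O(2)\times O(n)$, the form $P_1$ depends only on the $\cos2\vartheta$-component of $\psi$. The form $P_2$ is diagonal in products of Fourier modes and spherical harmonics, and it is coercive on $(\ker\mathcal L)^\perp$. By (8.2), the three displayed terms form a positive definite quadratic form in $(\epsilon^2,\psi)$. Hence
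$$\Sigma(\xi)\ge c(\epsilon^4+\|\psi\|_2^2)\ge c|\xi|^4 .$$
This is (6.3) with $\gamma=2$, and §§6–7 give (1.1). ∎
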